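\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{pr}{Proposition}
\newtheorem{tm}{Theorem}
\newcommand{\proj}{\mathbf P}
\newcommand{\oh}{\mathcal O}
\newcommand{\com}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Weierstrass points and degenerations with genus 2 components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}
\setcounter{section}{-1}

\section{\bf Introduction}
\subsection{}
Let $C$ be a nonsingular, projective, complex curve of genus $g$, and let $p\in C$. The pole orders at $p$ of the functions regular on $C\setminus\{p\}$ form the Weierstrass semigroup of $p$. It is a numerical semigroup of genus $g$: a submonoid of $\Z_{\geq0}$ which omits exactly $g$ integers, called gaps. Hurwitz asked which numerical semigroups arise in this way [H].

For a numerical semigroup $S$ of genus $g$, let $\cM_S\subset \cM_{g,1}$ be the locus of pointed curves with semigroup $S$. The {\em weight} $w$ of $S$ is the number of pairs $0<s<\ell$ with $s\in S$ and $\ell\notin S$. As $\cM_S$ is cut out by a Schubert condition, all of its components have dimension at least
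$$3g-2-w.$$
A point of $\cM_S$ is {\em dimensionally proper} if the local dimension equals this number. We will call $S$ {\em proper} if such a point exists.

Let $m$ be the least positive element of $S$, and let $F$ be the largest gap. The semigroup is {\em primitive} if $F<2m$. Eisenbud and Harris showed that only primitive semigroups can be proper [EH2]. The question studied here is how large the weight may be before the converse fails.

\subsection{The bound $g-1$}
The basic existence result is due to Eisenbud and Harris for $w\leq g-2$ [EH2], and to Komeda for $w=g-1$ [Ko]:
\begin{equation}\label{ehk}
\text{\em every primitive semigroup with $w\leq g-1$ is proper.}
\end{equation}
Pflueger extended (\ref{ehk}) to non-primitive semigroups by replacing the weight with an effective weight, again bounded by $g-1$ [P1]. Larger weights have been reached for special families, for example in [C] and [CK]. To the author's knowledge, (\ref{ehk}) has remained the best published bound valid for all primitive semigroups, and it has been unknown whether the coefficient of $g$ can be raised.

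\begin{tm}
Every primitive numerical semigroup of genus $g$ and weight
$$w\leq \tfrac32\, g-26$$
is the semigroup of a dimensionally proper Weierstrass point.
\end{tm}

\noindent Theorem 1 improves (\ref{ehk}) for all $g\geq 52$. The constant $26$ has not been optimized.

\subsection{Curves of genus 2}
The proof of (\ref{ehk}) attaches an elliptic curve to a Weierstrass point of genus $g-1$ and smooths the union. The only condition imposed on the twice-marked elliptic curve is that the markings differ by torsion. Hence each unit of genus gains one unit of weight. We attach curves of genus 2 instead, and gain three units of weight for two of genus. Components of higher genus have been used for a similar purpose in Brill-Noether theory [P3].

Let $(X,p,q)$ be a twice-marked curve of genus 2. Call an integer $k$ {\em special} if the degree 1 bundle $\oh_X(kp-(k-1)q)$ has a section. We must make three prescribed integers special. The difficulty is to do so while no other integer is special in an interval of length proportional to $g$. The solution is to place $p-q$ in a 1 dimensional subgroup of the Jacobian which meets the theta divisor in only 3 or 4 points. Such subgroups are familiar from the theory of elliptic solitons [Kr].

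\begin{tm}
Let $M\geq25$ and $N$ be integers satisfying
\begin{equation}\label{adm}
4N\not\equiv0,\qquad N\not\equiv\pm2,\qquad 2N\not\equiv\pm1,\pm2\pmod M.
\end{equation}
There is a nonsingular genus 2 curve $X$ with distinct points $p,q$ such that $p+q\not\sim K_X$,
\begin{equation}\label{two}
M(p-q)\sim0,\qquad (N+1)p-(N-1)q\sim K_X,
\end{equation}
and the special integers are exactly those congruent to $0$, $1$, $N$, or $N+1$ modulo $M$. The locus in $\cM_{2,2}$ defined by (\ref{two}) has dimension 1 at $(X,p,q)$.
\end{tm}

\noindent The curve is obtained in Section 2 from a zero of a modular form of weight 8 for $\Gamma_1(M)$.

\subsection{Upper bounds}
The expected dimension of $\cM_S$ is non-negative for $w\leq 3g-2$. However, Theorem 1 cannot be extended to this range.

\begin{tm}
For $m\geq54$, the primitive semigroup
$$\{0,m,m+1,m+2,m+3\}\cup\Z_{\geq 2m}$$
has genus $g=2m-5$ and weight $2g-6$, and is not proper.
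\end{tm}

\begin{tm}
For every $g\geq23$, there is a primitive semigroup of genus $g$ and weight less than $\frac{11}{4}g$ which is not a Weierstrass semigroup.
\end{tm}

The excess in Theorem 3 comes from curves on scrolls, as for the Castelnuovo semigroups of [P2]. Theorem 4 is an application of Buchweitz's obstruction [B]. By Theorems 1 and 3, the optimal coefficient of $g$ lies between $3/2$ and $2$. Its exact value is not determined here.

\section{\bf Theorem 1}
Theorem 2 is assumed in this section.

\subsection{Partitions}
Let $S=\{0=s_0<s_1<s_2<\cdots\}$ have genus $g$. Let $\mu$ be the partition whose $j^{th}$ column has length
$$\mu_j^t=g+j-s_j,\qquad j\geq1,$$
the number of gaps above $s_j$. Then $w=|\mu|$. If $\mu\neq\emptyset$, we have $m=g+1-\mu^t_1$ and $F=g+\mu_1$. Define the {\em slack}
$$\sigma=2m-F-1=g+1-\mu_1-2\mu_1^t.$$
Primitive semigroups of genus $g$ and positive weight correspond bijectively to non-empty partitions with $\sigma\geq0$.

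The box in row $i$ and column $j$ is given the {\em position} $g+j-i$. The last box of column $j$ then has position $s_j$. The positions of the removable boxes are the positive $n\in S$ with $n+1\notin S$. These integers will be called {\em corners}.

\subsection{Twice-marked curves}
Let $X$ be a nonsingular curve of genus $h\geq1$ with distinct points $p,q$. Let
$$L_k=\oh_X(kp-(k-h+1)q).$$
An integer $k$ is {\em special} if $h^0(L_k)>0$. Since $\chi(L_k)=0$, the locus $\Theta_k\subset\cM_{h,2}$ where $k$ is special is locally defined by one equation. The same holds in families of integral nodal curves.

For $a\in\Z$, consider the functions regular on $X\setminus\{p,q\}$ with order exactly $a$ at $q$. Choose one, $f_a$, with the least pole order at $p$, and let $\gamma(a)$ be this pole order. The map $\gamma$ is, up to conventions, the transmission permutation of [P4]. By Riemann-Roch,
$$a\leq\gamma(a)\leq a+2h,\qquad \gamma(0)=0.$$
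If $a<a'$ and $\gamma(a)=\gamma(a')$, subtracting a multiple of $f_{a'}$ would lower the pole order of $f_a$. So $\gamma$ is injective. By successively removing leading terms at $q$, we see the $f_x$ with $x\geq a$ and $\gamma(x)\leq b$ form a basis of $H^0(bp-aq)$. Every integer is the pole order at $p$ of a function regular on $X\setminus\{p,q\}$, so $\gamma$ is bijective. We find:
\begin{equation}\label{coh}
\begin{split}
h^0(bp-aq)&=\#\{x\geq a:\gamma(x)\leq b\},\\
h^1(bp-aq)&=\#\{x<a:\gamma(x)>b\}.
\end{split}
\end{equation}
For the second formula, note the difference of the two counts equals $\chi(bp-aq)$ for $a\ll0$, and drops by 1 when $a$ is raised by 1. In particular, if $k$ is not special,
\begin{equation}\label{cut}
\gamma(x)\leq k\iff x\leq k-h.
\end{equation}

Now let $h=2$, and suppose $k$ and $k+1$ are both special. Write $L_k=\oh(x)$ and $L_{k+1}=\oh(y)$. Then $x+p\sim y+q$, so either $x=q$ or $x+p\sim K_X$. Thus one of the following holds:
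\begin{enumerate}
\item[(T$_k$)] $k(p-q)\sim0$, or equivalently $\gamma(k)=k$.
\item[(K$_k$)] $(k+1)p-(k-1)q\sim K_X$, or equivalently $\gamma(k-2)=k+2$.
\end{enumerate}
The equivalences follow from (\ref{coh}). Each of the two conditions is closed, and each implies $k$ and $k+1$ are special. They can hold together only if $p+q\sim K_X$.

\subsection{Smoothing}
We will use the dimension theorem for limit linear series [EH1, Theorem 3.3]. Over the versal deformation $B$ of a pointed curve of compact type, the refined limit $g^r_d$'s with ramification at least $\alpha$ at the marking form a scheme. All its components have dimension at least
$$\dim B+g-(r+1)(g-d+r)-|\alpha|.$$

Let $S$ and $S'$ be numerical semigroups of genera $g$ and $g-h$, with partitions $\mu\supset\nu$. Assume the boxes of $\mu/\nu$ have distinct positions (computed in genus $g$), and let $P$ be the set of these positions.

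\begin{pr}
Suppose $S'$ is proper, and $(X,p,q)\in\cM_{h,2}$ satisfies:
\begin{enumerate}
\item[(i)] Some integer $d\geq2g$ is not special.
\item[(ii)] $\bigcap_{k\in P}\Theta_k$ contains $(X,p,q)$ and has codimension $|P|$ there.
\item[(iii)] $\gamma(S')=S$, and $\gamma(a)<\gamma(x)$ whenever $a<x$, $a\in S'$, $x\notin S'$.
\end{enumerate}
Then $S$ is proper.
\end{pr}

\begin{proof}
Let $r=d-g$. The elements of $S$ up to $d$ are $s_0,\ldots,s_r$, and the elements of $S'$ up to $d-h$ are $s'_0,\ldots,s'_r$. Let $(C',q)$ be a dimensionally proper point of $\cM_{S'}$. Let $B$ be the versal deformation of $(C'\cup_qX,p)$.

Let $G\to B$ be the scheme of refined limit $g^r_d$'s with vanishing orders exactly $d-s_j$ at $p$. The ramification is $g+w$, so all components of $G$ have dimension at least $3g-2-w$. On a nonsingular curve, such a series has a section vanishing to order $d$ at $p$, and must be the complete series $|dp|$. Hence, over the locus of nonsingular curves, $G$ is identified with $\cM_S$ as a topological space.

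We construct a point of $G$ over the central fiber. The aspect on $C'$ is $|(d-h)q|+hq$, with vanishing orders $d-s'_j$ at $q$. The aspect on $X$ is
$$V_0=\langle f_a: a\in S',\ a\leq d-h\rangle\subset H^0(X,dp).$$
By (\ref{cut}) and (iii), $V_0$ has orders $s'_j$ at $q$ and pole orders $s_j$ at $p$.

No other subspace $V$ has these orders. Indeed, by (\ref{cut}), the $f_x$ with $0\leq x\leq d-h$ form a basis of $H^0(X,dp)$. The orders at $q$ show $V$ has a unique basis of the form
$$f_a+\sum_{x\notin S'}c_{ax}f_x,\qquad a\in S',\ a\leq d-h,$$
and that $c_{ax}=0$ unless $x>a$. The orders at $p$ show $c_{ax}=0$ unless $\gamma(x)<\gamma(a)$. By (iii), all $c_{ax}$ vanish.

Consider now the nearby points of $G$ over singular curves. As the series are refined, the vanishing orders at the node are unchanged. So the unmarked component stays in $\cM_{S'}$, and its aspect is determined. The aspect on the marked component is a subspace of $H^0(dp)$ with the same orders as $V_0$. Intersecting the two vanishing conditions gives
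$$h^0(L_k)\ \geq\ \#\{j:s_j\leq k\}-\#\{j:s'_j\leq k-h\}.$$
For $0\leq k\leq d$, the right side is the number of boxes of $\mu/\nu$ in position $k$. Therefore the marked component stays in $\bigcap_{k\in P}\Theta_k$. By the uniqueness of $V_0$ and the semicontinuity of fiber dimension, its aspect has locally finitely many values. The local dimension of $G$ over the boundary divisor is thus at most
$$\big(3(g-h)-2-|\nu|\big)+\big(3h-1-|P|\big)=3g-3-w.$$
It follows that $G$ has local dimension exactly $3g-2-w$, and no component through our point lies over the boundary.
\end{proof}

\subsection{Moves}
Let $S$ be primitive of positive weight. We define four {\em moves}. Each replaces certain positive elements of $S$ and then subtracts $h$ from all positive elements. The result is a set $S'$ with $g-h$ gaps.

\begin{enumerate}
\item[(O)] $h=1$. Nothing is replaced, and $P=\emptyset$.
\item[(E)] $h=1$. A corner $n$ is replaced by $n+1$, and $P=\{n\}$.
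\item[(A)] $h=2$. Let $M\in S$ with $M\geq 25$ and $M+1,M+2\notin S$. Let $n\neq M$ be an element of $S$ which is either a corner or equal to $M-1$. We require
\begin{equation}\label{adma}
2n\not\equiv0,1,2\pmod M.
\end{equation}
Replace $M$ by $M+2$ and $n$ by $n+1$. Here $P=\{M,M+1,n\}$.
\item[(B)] $h=2$. Let $N,N+1\in S$ and $N+2\notin S$. Let $n\neq N+1$ be a corner. We require (\ref{adm}) to hold for some $M\in\{n-1,n\}$ with $M\geq \max(m,25)$. Replace $N$ by $N+2$ and $n$ by $n+1$. Here $P=\{N,N+1,n\}$.
\end{enumerate}

In each case, the boxes removed from $\mu$ have positions $P$. Move (A) removes two boxes from one column and one box from another. Move (B) does the same with rows.

Theorem 2 supplies the curves for (B). The curves for (A) come from an explicit nodal model.

\begin{pr}
Let $M\geq25$ and $n$ satisfy (\ref{adma}), and let $W\subset\Z$ be finite. There is a point $(X,p,q)\in\cM_{2,2}$ at which $\Theta_M,\Theta_{M+1},\Theta_n$ meet in codimension 3, such that {\rm(T$_M$)} holds, {\rm(K$_M$)} fails, and all special $k\in W$ are congruent to $0$, $1$, or $n$ modulo $M$.
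\end{pr}

\begin{proof}
Take $\proj^1$ with coordinate $z$ and markings $q=0$, $p=\infty$. Identify $1$ with $\zeta_1$, and $c$ with $c\zeta_2$. Let
$$v_k=\big(1-\zeta_1^k,\ c^k(1-\zeta_2^k)\big).$$
The sections of $L_k$ are the combinations of $z^{k-1}$ and $z^k$ which descend to the nodal curve. So $k$ is special exactly when $\det(v_{k-1},v_k)=0$.

Let $\zeta=e^{2\pi i/M}$. Define $X_0$ by $\zeta_1=\zeta$, $\zeta_2=\zeta^2$, and
$$c=\frac{1+\zeta^{n-1}}{1+\zeta^n}=e^{-\pi i/M}\,\frac{\cos(\pi(n-1)/M)}{\cos(\pi n/M)}.$$
By (\ref{adma}), $c$ is finite and nonzero, and $c^2\zeta\neq1$. Since $ce^{\pi i/M}$ is real, the four points $1,\zeta,c,c\zeta^2$ are distinct. We have
$$\det(v_{k-1},v_k)=c^{k-1}(1-\zeta^{k-1})(1-\zeta^k)\big(c(1+\zeta^k)-(1+\zeta^{k-1})\big).$$
The last factor is a non-constant linear function of $\zeta^k$. Hence the special integers of $X_0$ are those congruent to $0$, $1$, or $n$. Moreover, $v_M=0$, while $v_{M-1}$ and $v_{M+1}$ are independent because $c^2\zeta\neq1$. Thus $h^0((M+1)p-(M-1)q)=1$.

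Suppose $M$, $M+1$, and $n$ are special on a nearby 2-nodal curve. Then $v_M$ is proportional to two independent vectors, and so vanishes. This fixes $\zeta_1$ and $\zeta_2$, and the condition at $n$ then fixes $c$. Therefore, the equations of the three divisors and the smoothing parameters of the two nodes form a system of parameters on the 5 dimensional deformation space of $X_0$. The three divisors meet in codimension 3, and their intersection contains nonsingular curves arbitrarily close to $X_0$. By semicontinuity, these curves acquire no new special integers in $W$ and do not satisfy (K$_M$). They must then satisfy (T$_M$).
\end{proof}

\begin{pr}
If a move takes the primitive semigroup $S$ to a proper semigroup $S'$, then $S$ is proper.
\end{pr}

\begin{proof}
We first find $(X,p,q)$ satisfying (i) and (ii) of Proposition 1 whose special integers in $[m-1,F]$ are exactly the elements of $P$.

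For (O), take an elliptic curve with $p-q$ non-torsion. For (E), take $p-q$ of order $n$, and use $2n>F$.

For (A) and (B), we have $m\leq M\leq F-1$, $P\subset[m,F-1]$, and $F<2m$. So no integer in $P\cup\{M,M+1\}$ is congruent modulo $M$ to another integer of $[m-1,F]$. Fix $d\geq2g$ outside the residue classes of $P\cup\{M,M+1\}$. For (A), apply Proposition 2 with $W=[m-1,F]\cup\{d\}$.

For (B), start with the curve of Theorem 2. There, (K$_M$) and (T$_N$) fail. So
$$\Theta_M\cap\Theta_{M+1}\cap\Theta_N\cap\Theta_{N+1}$$
is locally the locus (\ref{two}), and has codimension 4. The three divisors indexed by $P$ then meet in codimension 3, with no component inside the fourth. Choose a nearby point on these three divisors and off the fourth, close enough that no new integer of $[m-1,F]\cup\{d\}$ is special and (T$_N$) still fails. Condition (K$_N$) then holds.

It remains to check (iii). Let $\pi=\gamma^{-1}+h$. By (\ref{cut}), $\pi$ preserves $\Z_{\leq k}$ for every non-special $k$, and in particular for $k=m-1$ and $k=F$. Below $m$, the only element of $S$ is $0$, and $\gamma(x)>0=\gamma(0)$ for $x>0$. Above $F$, all integers lie in $S$. So it suffices to check two facts on $[m,F]$: that $\pi$ carries $S$ to the set obtained by the replacements of the move, and that $\pi(\ell)<\pi(s)$ whenever a gap $\ell$ is less than an element $s$.

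A maximal run $k,\ldots,k+j-1$ of special integers gives a $\pi$-invariant interval $[k,k+j]$. The integers of $[m,F]$ outside these intervals are fixed. There are four kinds of runs.
\begin{enumerate}
\item[(a)] The run is $\{n\}$. By (\ref{coh}), $\pi$ exchanges $n$ and $n+1$.
\item[(b)] The run is $\{M,M+1\}$ in (A). Since (T$_M$) holds and (K$_M$) fails, $\pi$ sends $(M,M+1,M+2)$ to $(M+2,M,M+1)$.
\item[(c)] The run is $\{M-1,M,M+1\}$ in (A). As $p\not\sim q$, (T$_{M-1}$) fails, and so (K$_{M-1}$) holds. Hence $\pi$ sends $(M-1,M,M+1,M+2)$ to $(M,M+2,M-1,M+1)$.
\item[(d)] The run is $\{N,N+1\}$ in (B). Since (K$_N$) holds and (T$_N$) fails, $\pi$ sends $(N,N+1,N+2)$ to $(N+1,N+2,N)$.
\end{enumerate}
In each case the image of $S$ is the required set. The second fact holds because, within each interval, all the elements of $S$ precede all the gaps.
\end{proof}

\subsection{Two rows}
The congruences (\ref{adm}) can block move (B) when $\mu$ has two rows. We treat these partitions directly.

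\begin{pr}
A primitive semigroup whose partition has two rows is proper.
\end{pr}

\begin{proof}
Apply (E) to the first row until $\mu_1=\mu_2$. The slack is unchanged. Then apply (O) until the slack is 0. By Proposition 3, we may assume $\mu=(g-3,g-3)$. The gaps are then
$$1,\ldots,g-2,\ 2g-4,\ 2g-3,$$
and the expected dimension is $g+4$. By (\ref{ehk}), we may assume $g\geq6$.

Let $Y$ be the Hirzebruch surface $\mathbb F_0$ for $g$ even, or $\mathbb F_1$ for $g$ odd. Let $R$ be the class of a ruling. Choose a section $\Gamma$ with $\Gamma^2=g-4$ and a point $p\in\Gamma$. The class $R-K_Y$ is very ample, with $h^0=12$ and $h^1=0$. Hence the curves
$$C\in|\Gamma+R-K_Y|,\qquad C|_\Gamma=(2g-5)p,$$
form an affine space of dimension 12. The linear system they span contains $\Gamma+|R-K_Y|$. So its only base point is $p$, where the general member is nonsingular. By Bertini's theorem, the general $C$ is nonsingular. It is trigonal of genus $g$, with $K_C=(\Gamma+R)|_C$.

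The pencil $\Gamma+|R|$ gives differentials of orders $2g-5$ and $2g-4$ at $p$. The system $|\Gamma+R|$ cuts the complete series of degree $g-3$ on $\Gamma$. As $C$ and $\Gamma$ have contact $2g-5>g-3$, the orders $0,\ldots,g-3$ also occur on $C$. So $(C,p)\in\cM_S$.

On a nearby point of $\cM_S$, $|K-(2g-5)p|$ is still a base point free $g^1_3$. The associated scroll is still balanced, and so is isomorphic to $Y$. The divisor $(2g-5)p\in|K-g^1_3|$ is cut by a member of $|\Gamma|$ which is still irreducible. Hence all nearby points arise from the construction. Since $\dim|\Gamma|=g-3$, and $\mathrm{Aut}(Y)$ has dimension 6 and acts with finite stabilizers, the local dimension of $\cM_S$ is at most $(g-3)+1+12-6=g+4$.
\end{proof}

\subsection{The induction}
A {\em staircase} is a partition $(k,k-1,\ldots,1)$.

\begin{pr}
Let $S$ be primitive with $g\leq w\leq\frac32g-25$. Assume $\mu$ has $r\geq3$ rows and is not a staircase. Then a move (A) or (B) takes $S$ to a primitive semigroup.
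\end{pr}

\begin{proof}
We have $g\geq50$. As $2m>F>g$, we also have $m\geq26$. The partition is not a hook, since a hook with $\sigma\geq0$ has $w<g$.

A move (A) or (B) lowers the slack by at most 2. The slack does not drop if the move shortens the first column or removes two boxes from the first row. Condition (\ref{adma}) is automatic when $n<M$, because then
$$M+2\leq F<2n\leq2M-2.$$

\medskip\noindent{\em Case 1: $\mu^t_1-\mu^t_2\geq2$.} Take $M=m$ in (A). There is at least one other corner, and all other corners satisfy $m+3\leq n\leq2m-2$. Condition (\ref{adma}) fails only if $2n-3m\in\{0,1,2\}$. Corners are never adjacent, so at most one is excluded. If an excluded corner is the only choice, all columns after the first have the same length, which is at least 2. We then remove two boxes from the last column and one from the first, a move (A) with $n<M$. In both situations the first column is shortened.

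\medskip\noindent{\em Case 2: $\mu^t_j-\mu^t_{j+1}\geq2$ for some $j\geq2$, and either $j=2$ or $\sigma\geq2$.} Apply (A) with $M=s_j$ and $n=s_{j-1}$. If $j=2$, the first column is shortened.

\medskip\noindent{\em Case 3: $\sigma\leq1$, and Cases 1 and 2 do not apply.} Now $\mu^t_2\geq r-1$, $\mu^t_3\geq r-2$, and $\mu_1+2r\geq g$. If $\mu_2\geq\mu_1-1$, the first two rows and first three columns would give
$$w\geq(2\mu_1-1)+(3r-3)-6\geq\tfrac32g-10.$$
So $\mu_1-\mu_2\geq2$. We apply (B) to the first and last rows:
$$N=F-2=2m-3-\sigma,\qquad n=m+\mu_r-1.$$
Using $g=m+r-1$, we obtain
$$(r-1)\mu_r\leq w-\mu_1\leq\tfrac12g+2r-25=\tfrac12m-23+\tfrac52(r-1).$$
Hence $\mu_r\leq\max(2,\frac14m-9)$, and
$$2N-3n=m-3\mu_r-2\sigma-3\geq3.$$
For $m\leq M\leq n$, we conclude $3M+3\leq2N\leq4M-6$. So (\ref{adm}) holds unless $4N=7M$. If $4N\neq7n$, take $M=n$. Otherwise $n>m$, because $4N\geq8m-16>7m$, and we take $M=n-1$.

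\medskip\noindent{\em Case 4: $\sigma\geq2$, and Cases 1 and 2 do not apply.} The rows of $\mu$ now have distinct lengths. Since $\mu$ is not a staircase, $\mu_i-\mu_{i+1}\geq2$ for some $i\leq r$.

Suppose we may take $i\geq2$. We remove two boxes from row $i$ and one from row $i-1$, so $N+3\leq n\leq F-1$. For $N+3\leq M\leq n$, we have $M+2\leq2N\leq2M-6$. Then (\ref{adm}) holds unless $M=2N-2$ or $M=4N/3$. As $N\geq26$, these two values exceed $N+3$ and differ by more than 1. So $M=n$ or $M=n-1$ may be used.

Otherwise $\mu=(\mu_1,r-1,\ldots,1)$ with $\mu_1\geq r+1$, and both $m$ and $m+2$ are corners. Let $N=F-2\geq50$. Any $M\in\{m,m+1,m+2\}$ satisfying (\ref{adm}) defines a move (B). Since $\mu_1r\geq w\geq50$, we have $N-m=\mu_1+r-3\geq12$. Hence $M+3\leq N\leq2M-3$. Condition (\ref{adm}) then fails only if
$$M=4N/7,\qquad |M-2N/3|\leq2/3,\qquad\text{or}\qquad M=4N/5.$$
These three sets are at mutual distance greater than 2, and each contains at most two integers. They cannot contain all of $m,m+1,m+2$.
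\end{proof}

We now prove by induction on $g$ that a primitive semigroup is proper if
$$w\leq\tfrac32g-26,\qquad\text{or}\qquad w\leq\tfrac32g-25\ \text{ and }\ w\equiv2\pmod3.$$
By (\ref{ehk}) and Proposition 4, we may assume $w\geq g$ and $\mu$ has at least three rows (a single row has $w<g$). Moves (A) and (B) lower $g$ by 2 and $w$ by 3, and so preserve either hypothesis. If $\mu$ is not a staircase, Propositions 3 and 5 complete the step.

Let $\mu$ be a staircase with $k$ rows. Triangular numbers are not congruent to 2 modulo 3, so the first hypothesis holds and $g\geq52$. From $k^2\leq3g$, we find $\sigma=g+1-3k\geq2$. One or two moves (E) therefore lead to a primitive semigroup with weight congruent to 2 modulo 3. Each lowers $\frac32g-w$ by $\frac12$, so the result satisfies the second hypothesis. Proposition 3 again applies, and Theorem 1 is proven.

\section{\bf Theorem 2}
\subsection{A modular form}
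Let $E=\com/(\Z+\tau\Z)$, with Weierstrass function $\wp$ and invariants $g_2,g_3$. Let $a=1/M$ and $b=-N/M$. Condition (\ref{adm}) states that, in $E$,
\begin{equation}\label{pts}
4b\neq0,\qquad b\neq\pm2a,\qquad 2b\neq\pm a,\qquad 2(a\pm b)\neq0.
\end{equation}
With $x=\wp(a)$ and $y=\wp(b)$, define
$$H(\tau)=3x^2y^2-\frac{g_2}{4}(x^2+4xy+y^2)-\frac{3g_3}{2}(x+y)-\frac{g_2^2}{16}.$$

\begin{pr}
$H$ is not identically zero, and has a zero in the upper half plane.
\end{pr}

\begin{proof}
The quotient
$$\Phi=\frac{H}{\wp'(a)\,\wp'(b)\,(\wp(a)-\wp(b))}$$
is a rational function on the compact modular curve $X_1(M)$. Its denominator is finite and nonzero away from the cusps. It suffices to show $\Phi$ is non-constant and does not vanish at any cusp.

Near a cusp, $E$ is the Tate curve $\com^*/t^\Z$. After independent changes of sign, which affect only the sign of $\Phi$, the points $a$ and $b$ are
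$$u=\epsilon t^\alpha,\qquad v=\epsilon't^\beta,\qquad 0\leq\alpha,\beta\leq\tfrac12,$$
for roots of unity $\epsilon,\epsilon'$. We use the standard expansions for the differential $du/u$, see [S]:
$$g_2=\tfrac1{12}+20t+\cdots,\qquad g_3=-\tfrac1{216}+\tfrac73t+\cdots,$$
$$\xi=\wp(a)-\frac1{12}=\sum_{k\in\Z}\frac{t^ku}{(1-t^ku)^2}-2\sum_{k\geq1}\frac{t^k}{(1-t^k)^2}.$$
The coefficient of $t^\alpha$ in $\xi$ is $\epsilon/(1-\epsilon)^2$, $\epsilon$, or $\epsilon+\epsilon^{-1}$, according as $\alpha=0$, $0<\alpha<\frac12$, or $\alpha=\frac12$. In the last case $0<|\epsilon+\epsilon^{-1}|<2$, since $4a\neq0$. So $\xi$ has order exactly $\alpha$. The same statements hold for $\eta=\wp(b)-\frac1{12}$ and $\beta$. The denominator of $\Phi$ has order at least
$$e=\alpha+\beta+\min(\alpha,\beta).$$
Substitution in $H$ gives
\begin{equation}\label{tate}
H=\tfrac12\,\xi\eta(\xi+\eta+6\xi\eta)+t\,G(\xi,\eta,t),\qquad G(0,0,0)=-1,
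\end{equation}
where $G$ is a polynomial in $\xi,\eta$ with coefficients in $\com[[t]]$.

We claim $H$ has order at most $e$. If $e>1$, both $\alpha$ and $\beta$ are positive, and $H$ has order 1. Assume $e\leq1$. The first term of (\ref{tate}) then has order exactly $e$:
\begin{enumerate}
\item[(a)] If $\alpha\neq\beta$, there is no cancellation.
\item[(b)] If $0<\alpha=\beta\leq\frac13$, cancellation requires $\epsilon'=-\epsilon$. This contradicts $2(a\pm b)\neq0$.
\item[(c)] If $\alpha=\beta=0$, the constant term is a nonzero multiple of
$$2+u+u^{-1}+v+v^{-1}.$$
After a Galois conjugation $u=e^{2\pi i/M}$, and this number is positive.
\end{enumerate}
The claim follows for $e<1$. If $e=1$, both $\alpha$ and $\beta$ are positive. The leading coefficient of the first term then has absolute value $\frac12$, $\frac12|\epsilon+\epsilon^{-1}|$, $\frac12|\epsilon'+\epsilon'^{-1}|$, or $\frac12|\epsilon+\epsilon'|$. The last three values occur for $\alpha=\frac12$, for $\beta=\frac12$, and for $\alpha=\beta=\frac13$ respectively. All are less than 1, the last because $a\neq\pm b$. So the term $-t$ is not cancelled. We conclude $\Phi$ does not vanish at any cusp.

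Finally, we compare two cusps. At a cusp with $\alpha=1/M$, we have $\alpha<\beta<\frac12$ and $e<1$. The leading terms of the numerator and denominator are those of $\frac12\xi^2\eta$ and $\pm\xi^2\eta$. So $4\Phi^2=1$ there. At a cusp with $\alpha=\beta=0$, we have $\wp'(a)^2=\xi^2(1+4\xi)$, and
$$4\Phi^2-1=\frac{4}{(\xi-\eta)^2}\Big(\frac{\xi^2}{1+4\xi}-\eta\Big)\Big(\frac{\eta^2}{1+4\eta}-\xi\Big).$$
The last two factors are the values of $\wp(2a)-\wp(b)$ and $\wp(2b)-\wp(a)$ on the nodal cubic. They are nonzero by (\ref{pts}). Hence $\Phi$ is not constant.
\end{proof}

\subsection{Theta functions}
Let $\theta_j(z)$ be the Jacobi theta functions of modulus $\tau$, normalized so that $\theta_3(z)=\sum_k e^{\pi i\tau k^2+2\pi ikz}$. The classical identities used below may be found in [WW, Chapter 21]. For $j=2,3,4$, let
$$c_j=\theta_j(0)\,\theta_j(a)\,\theta_j(b).$$
These numbers are nonzero, as $a$ and $b$ are not 2-torsion. Consider
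$$T(z)=c_3\theta_3(2z)-c_2\theta_2(2z)-c_4\theta_4(2z).$$
The three functions $\theta_j(2z)$ are linearly independent even sections of one line bundle of degree 4 on $E$. Jacobi's quartic identity with arguments $(b\pm a,\,b,\,\pm a,\,0)$ reads
$$c_3\theta_3(b\pm a)=c_2\theta_2(b\pm a)+c_4\theta_4(b\pm a).$$
So $T$ vanishes at $\pm z_1$ and $\pm z_2$, where
$$z_1=(b-a)/2,\qquad z_2=(b+a)/2.$$
These four points of $E$ are distinct by (\ref{pts}), and are therefore all the zeros of $T$.

Let $e_1,e_2,e_3$ be the half-period values of $\wp$, indexed so that
$$\wp(z)-e_{j-1}=\Big(\frac{\theta_1'(0)\theta_j(z)}{\theta_j(0)\theta_1(z)}\Big)^2.$$
Then $e_2-e_3$, $e_1-e_3$, $e_1-e_2$ equal $\pi^2\theta_j(0)^4$ for $j=2,3,4$. Hence $c_2^4-c_3^4+c_4^4$ is a nonzero multiple of
$$\sum_{\rm cyclic}(e_2-e_3)^3(x-e_1)^2(y-e_1)^2=(e_1-e_2)(e_2-e_3)(e_3-e_1)\,H.$$
The last equality follows by expanding with $(e_2-e_3)^2=g_2-3e_1^2$. We obtain:
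\begin{equation}\label{fermat}
H(\tau)=0\iff c_3^4=c_2^4+c_4^4.
\end{equation}

Let $A$ be the principally polarized abelian surface with period matrix
$$\Omega=\frac14\begin{pmatrix}\tau&1\\1&\tau'\end{pmatrix}.$$
The map $z\mapsto(z,0)$ embeds $E$ in $A$. The Riemann theta function of $A$ restricts to
\begin{equation}\label{res}
\begin{split}
\vartheta(z,0)&=\sum_{k,l\in\Z}e^{\pi i(\tau k^2+2kl+\tau'l^2)/4+2\pi ikz}\\
&=\theta_3(0|\tau')\theta_3(2z)+\theta_4(0|\tau')\theta_2(2z)+\theta_2(0|\tau')\theta_4(2z),
\end{split}
\end{equation}
as is seen by separating the parities of $k$ and $l$.

The three coefficients in (\ref{res}) define a map from the upper half plane to the Fermat quartic $U^4=V^4+W^4$ with the points $UVW=0$ removed. Both spaces are connected coverings of $\com\setminus\{0,1\}$, the first by the modular function $\lambda$, and the map respects the coverings. It is therefore surjective, and has discrete fibers.

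Choose $\tau$ to be a zero of $H$. By (\ref{fermat}), we may choose $\tau'$ so that $\vartheta(z,0)$ is a nonzero multiple of $T(z)$. The symmetric theta divisor $X\subset A$ then satisfies
\begin{equation}\label{four}
X\cap E=\{\pm z_1,\pm z_2\}.
\end{equation}

If $X$ is singular, $A$ is a product $E_1\times E_2$, and $X$ is a union of two fibers over 2-torsion points. The projections $E\to E_i$ have degrees with sum 4. Since $E\not\subset X$, each point of (\ref{four}) maps to a 2-torsion point under an isogeny of degree at most 4. It is then killed by 24. However, $z_2-z_1=a$ has order $M\geq25$. So $X$ is a nonsingular genus 2 curve with Jacobian $A$, and $-1$ restricts to the hyperelliptic involution.

Let $q=z_1$ and $p=z_2$. Since $b\neq0$, we have $p+q\not\sim K_X$. An integer $k$ is special exactly when $z_1+ka\in X$. This point lies in $E$. By (\ref{four}), the condition is
$$ka\in\{0,\ a,\ -b,\ a-b\},$$
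that is, $k\equiv0,1,N,N+1\pmod M$. The first relation of (\ref{two}) holds since $Ma=0$. The second holds since $z_1+Na=-p$, which gives $L_N\cong K_X(-p)$.

\subsection{Dimension}
Let $Z$ be the germ at $(X,p,q)$ of the locus (\ref{two}). As $Z$ is defined by 4 equations, $\dim Z\geq1$. Continue the period matrix $\Omega$ to nearby curves, and intersect $Z$ with the hypersurface $\Omega_{12}=1/4$. We show the intersection is a point.

Along the intersection, the subgroup $E\subset A$ persists. The class $p-q$ is $M$-torsion, so it remains equal to $a\in E$. The second relation of (\ref{two}) gives $p+q=-Na=b$ in $A$. Hence $p$ and $q$ are torsion, and by continuity remain equal to $z_2$ and $z_1$. Thus $\vartheta(z,0)$ has the same zeros as $T(z)$, and the two are proportional. By (\ref{fermat}) and (\ref{res}), $H(\tau)=0$. Since $H$ is not identically zero, $\tau$ is constant. The proportionality then shows $\tau'$ is constant. So $(X,p,q)$ is isolated in the intersection, and $\dim Z=1$. Theorem 2 follows.

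\section{\bf Theorem 3}
The gaps of $S$ are $1,\ldots,m-1$ and $m+4,\ldots,2m-1$. So $g=2m-5$ and $w=4(m-4)=2g-6$. The expected dimension is $g+4$.

Let $(C,p)\in\cM_S$. The series $|(m+3)p|$ defines a map $\phi:C\to\proj^4$. The map is birational onto its image, since the pole orders $m$ and $m+1$ are coprime. As $h^0((2m+6)p)=12$, the image lies on three independent quadrics, all irreducible. Its degree exceeds 8. By B\'ezout's theorem, it lies on an irreducible surface contained in all three quadrics. The surface is nondegenerate, and is not a complete intersection of two quadrics. It therefore has degree 3, and is either a nonsingular scroll or a cone over a twisted cubic.

Let $Y=\mathbb F_1$ or $\mathbb F_3$ be the minimal resolution of the surface, and lift $\phi$ to $Y$. Let $D$ be the hyperplane class and $R$ the ruling. In both cases $-K_Y=2D-R$, and $D-2R$ is represented by an effective divisor not containing $\phi(C)$. Hence
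$$R\cdot C\leq\tfrac12(m+3),\qquad -K_Y\cdot C\geq\tfrac32(m+3).$$
The deformations of $(C,p,\phi:C\to Y)$ have dimension at least $g-K_Y\cdot C$. Fix the section of $\oh_Y(D)$ whose pull-back has divisor $(m+3)p$. Preserving this vanishing imposes $m+3$ equations. We obtain a family of dimension at least $g+\frac12(m+3)$.

The nearby members of the family are nondegenerate in $\proj^4$, so they satisfy $h^0((m+3)p)\geq5$. By semicontinuity, they also satisfy $h^0((m-1)p)=1$ and $h^0((2m-1)p)\leq5$. Their semigroup is therefore $S$. The map $\phi$ is determined by $(C,p)$ up to $\mathrm{PGL}_5$, which has dimension 24. Hence the local dimension of $\cM_S$ is at least
$$g+\tfrac12(m+3)-24.$$
For $m\geq54$, this exceeds $g+4$.

\section{\bf Theorem 4}
Let $g\geq23$, $t=\lfloor(g-3)/4\rfloor\geq5$, and $\ell=2g-5$. The set
$$G=\{1,\ldots,g-3\}\cup\{\ell-t,\ \ell-1,\ \ell\}$$
is the set of gaps of a primitive semigroup with $m=g-2$. The weight is $3g-13-t<\frac{11}4g$.

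Suppose $G$ is the gap set of $(C,p)$. Each gap $x$ gives a holomorphic differential of order $x-1$ at $p$. Let $kG$ denote the set of sums of $k$ elements of $G$. Following [B], we take products of four differentials and obtain
$$|4G|\leq h^0(4K_C)=7g-7.$$

On the other hand, adding $\{1,\ldots,g-3\}$ to itself, to $\ell-1$, and to $\ell$ shows $2G\supset[2,3g-8]$. Adding $1$ or $\ell$ twice more gives $4G\supset[4,7g-18]$, an interval of $7g-21$ integers. The set $4G$ also contains
$$4\ell-i-jt,\qquad i,j\geq0,\quad i+j\leq4.$$
These 15 integers are distinct because $t\geq5$. All are at least $4\ell-4t\geq7g-17$. Hence $|4G|\geq7g-6$, a contradiction.

\end{document}
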